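\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Span}[1]{\langle #1\rangle}

\begin{document}
\title{Short proofs for the modular idealizer chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

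\begin{abstract}
Aragona, Civino and Gavioli defined a chain of idealizers in a Lie ring of
partitions over $\Z_m$ and expressed its growth through partial sums of
partition numbers. We derive their growth theorem from a grading and two short
lemmas. The proof covers the chain of basis elements for every $m$, and the
chain of subrings for every prime $m$. The latter restriction is necessary,
since the statement about subrings turns out to fail for every composite $m$.
The same method gives the next term of the chain and, for $m=2$, the one after
it. For this last term the Jacobi identity replaces the long case analysis of
the original proof, and shows that there are five sporadic exceptions rather
than three.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $n\ge 3$ and a prime $p$, and consider the translation group of
$\mathbb{F}_p^n$ inside a Sylow $p$-subgroup $\Sigma$ of $\Sym(p^n)$. Its
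normalizer $N_0$ in $\Sigma$ is the first term of the chain
$N_i=N_\Sigma(N_{i-1})$, whose growth is governed by integer partitions. For
$m\ge 2$, let $p_{m,j}$ count the partitions of $j$ that have two or more parts
and all multiplicities smaller than $m$. In particular $p_{m,j}=0$ for
$j\le 1$. Put $q_{m,j}=p_{m,1}+\dots+p_{m,j}$. Throughout the paper, $\delta=1$
if $m=2$ and $\delta=0$ otherwise.

For $p=2$, Aragona, Civino, Gavioli and Scoppola~\cite{rigid} proved that
$\log_2|N_i:N_{i-1}|=q_{2,i+2}$ when $1\le i\le n-2$. Later, Aragona, Civino
and Gavioli~\cite{modular} replaced $\Sigma$ by a Lie ring over $\Z_m$ and the
normalizers by idealizers $\mathfrak{N}_i$. Their main
result~\cite[Theorems~2.13--2.15]{modular} gives an explicit basis $\N_i$ of
$\mathfrak{N}_i$ and states that the factors of the chain are free, with
\begin{equation}\label{eq:growth}
\rk(\mathfrak{N}_i/\mathfrak{N}_{i-1})=q_{m,i+1+\delta}
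\qquad (1\le i\le n-1-\delta).
\end{equation}
They also describe the $(n-\delta)$-th term by means of unrefinable partitions
and, when $m=2$, the $n$-th term~\cite[Theorems~4.5 and~4.7]{modular}. All our
references to~\cite{modular}, including the corrections, are to the arXiv
version of January 2023.

\subsection{Overview of the contributions}
Sec.~\ref{sec:growth} contains a complete proof of the growth theorem (cf.\
Theorems~\ref{thm:chain} and~\ref{thm:growth}). Once the Lie ring is suitably
graded, each step of the chain adds one degree. One inclusion holds because
degrees add, and the other because the degree of a non-linear basis element can
be lowered by one. Brackets between individual layers of the chain need not be
computed, and a finer grading shows, with no case distinction, that it suffices
to work with basis elements.

One point of the original statement has to be amended. The description and the
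enumeration of the sets $\N_i$ hold for all $m\ge 2$, and we prove them in this
generality. The claim that $\N_i$ spans $\mathfrak{N}_i$, however, requires $m$
to be prime. In Sec.~\ref{sec:composite} we show that Eq.~\eqref{eq:growth} is
false for every composite $m$, already for $i=1$.

In Sec.~\ref{sec:unref} we obtain the two later terms (cf.\
Theorems~\ref{thm:unref} and~\ref{thm:nth}), and here the saving is greatest.
The proof of~\cite[Theorem~4.7]{modular} spends several pages on deciding when
two elements of degree one commute, going through the possible shapes of an
unrefinable partition. We use the Jacobi identity to identify their bracket
first, after which a few lines force $n=8$. This also reveals two exceptions,
$x_3x_6\partial_8$ and $x_3x_4\partial_6$, that are absent from the original
list.

\subsection{Related works}
Our proofs do not depend on any cited result, but several ingredients are
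borrowed. The description of $\N_i$ by a bound on the weight appears
in~\cite{rigid} and in~\cite[Remark~2]{modular}. The additivity of weights, the
test elements $x_{a-1}\partial_a$, the operations of refining and filling, and
the argument that leads to triangular partitions all come from~\cite{modular}.
Test elements similar to those of Lemma~\ref{lem:lower} are used for the
integral analogue of the chain in~\cite{integral}. The $\Z^n$-grading is the
standard one on polynomial vector fields.

Unrefinable partitions were first linked to the normalizer chain
in~\cite{unref}; for their relation with numerical semigroups
see~\cite{campioni}. For odd $p$, Aragona, Gavioli and Nozzi~\cite{sylow}
proved the conjecture of~\cite{modular} that the normalizer chain and the
idealizer chain have the same growth. Their work relies on~\cite{modular} for
the results on the Lie ring.

\section{A grading on the Lie ring of partitions}\label{sec:growth}

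\subsection{The Lie ring and the excess}
We write a partition as $\Lambda=(\lambda_i)_{i\ge1}$, where $\lambda_i$ is the
multiplicity of the part $i$, and we put $\wt(\Lambda)=\sum i\lambda_i$. Parts
are always counted with multiplicity. Let $\mathcal{P}_m$ be the set of
partitions with all $\lambda_i<m$, the empty one included. Monomials
$x^\Lambda=\prod x_i^{\lambda_i}$ are taken in
$\Z_m[x_1,\dots,x_n]/(x_1^m,\dots,x_n^m)$, and $\partial_j$ is the partial
derivative with respect to $x_j$.

The \emph{Lie ring of partitions} $\Lie$ is the free $\Z_m$-module on
$\B=\B_1\cup\dots\cup\B_n$, where
\[
\B_k=\{x^\Lambda\partial_k \mid \Lambda\in\mathcal{P}_m
\text{ has all parts smaller than } k\},
\]
with the alternating bracket determined by
\begin{equation}\label{eq:bracket}
[x^\Lambda\partial_k,\,x^\Theta\partial_j]
=\partial_j(x^\Lambda)\,x^\Theta\partial_k \qquad (j\le k).
\end{equation}
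This bracket is non-zero exactly when $j$ is a part of $\Lambda$ and the
partition obtained by replacing one copy of $j$ with the parts of $\Theta$ lies
in $\mathcal{P}_m$. In that case it is $\lambda_j$ times a basis element.

\begin{definition}
The \emph{excess} of $x^\Lambda\partial_k\in\B$, and of its non-zero multiples,
is
\[\ex(x^\Lambda\partial_k)=\wt(\Lambda)-k.\]
We denote by $\U$ the set of the $x^\Lambda\partial_k\in\B$ such that $\Lambda$
has at most one part, and for $d\in\Z$ we set
\[
\F_d=\U\cup\{b\in\B\mid \ex(b)\le d\}.
\]
\end{definition}

The elements of $\U$ have negative excess. By Eq.~\eqref{eq:bracket} the excess
is a grading, i.e.
\begin{equation}\label{eq:add}
\ex([b,h])=\ex(b)+\ex(h)\qquad\text{if } b,h\in\B \text{ and } [b,h]\neq0.
\end{equation}

\subsection{The idealizer chain}
For $\mathcal{H}\subseteq\B$, let $\Span{\mathcal{H}}$ be its $\Z_m$-span and
let
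\[
N_\B(\mathcal{H})=\{b\in\B\mid [b,\mathcal{H}]\subseteq\Span{\mathcal{H}}\}.
\]
The \emph{idealizer} of a submodule $\mathfrak{H}$ of $\Lie$ is
$N_\Lie(\mathfrak{H})=\{z\in\Lie\mid [z,\mathfrak{H}]\subseteq\mathfrak{H}\}$.
It is a subring by the Jacobi identity.

\begin{definition}
Let $\N_{-1}=\{\partial_1,\dots,\partial_n\}$ and
$\mathfrak{N}_{-1}=\Span{\N_{-1}}$. For $i\ge0$, put
\[
\N_i=N_\B(\N_{i-1}),\qquad \mathfrak{N}_i=N_\Lie(\mathfrak{N}_{i-1}).
\]
\end{definition}

\begin{lemma}\label{lem:span}
If $m$ is prime, then $\mathfrak{N}_i=\Span{\N_i}$ for all $i$.
\end{lemma}
\begin{proof}
Attach to $x^\Lambda\partial_k$ the vector
$(\lambda_1,\dots,\lambda_{k-1},-1,0,\dots,0)\in\Z^n$. Distinct basis elements
have distinct vectors, and vectors add under non-zero brackets. Hence, for
$z=\sum_{b\in\B}c_bb$ and $h\in\mathcal{H}\subseteq\B$, the non-zero terms
$c_b[b,h]$ are multiples of distinct basis elements. Thus $[z,h]$ lies in
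$\Span{\mathcal{H}}$ if and only if each of these terms does. Since non-zero
coefficients are invertible,
$N_\Lie(\Span{\mathcal{H}})=\Span{N_\B(\mathcal{H})}$, and the claim follows by
induction.
\end{proof}

The next lemma provides the upper bound for every later term of the chain
considered in this paper.

\begin{lemma}\label{lem:lower}
If $d\ge 2+\delta-n$ and $\U\subseteq\mathcal{H}\subseteq\F_{d-1}$, then
$N_\B(\mathcal{H})\subseteq\F_d$.
\end{lemma}
\begin{proof}
Let $b=x^\Lambda\partial_k\notin\F_d$, so that $\Lambda$ has at least two parts
and $\ex(b)>d$. It suffices to find $u\in\U$ of excess $-1$ such that $[b,u]$
is non-zero and still has at least two parts, for then
$[b,u]\notin\Span{\F_{d-1}}$.

If $k<n$, take $u=x_k\partial_{k+1}$, which gives
$[b,u]=-x^\Lambda\partial_{k+1}$. Let $k=n$, and let $a$ be the smallest part
of $\Lambda$. Then $u=x_{a-1}\partial_a$, where $x_0=1$, works unless
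$x^\Lambda=x_1x_c$ for some $c$. In that case $1+c>n+d\ge2+\delta$. Hence
$c\ge 2$ and $x_1x_{c-1}\ne0$, and we take $u=x_{c-1}\partial_c$.
\end{proof}

\begin{theorem}\label{thm:chain}
For every $m\ge2$ and $0\le i\le n-1-\delta$ we have
$\N_i=\F_{i+1+\delta-n}$.
\end{theorem}
\begin{proof}
An element $x^\Lambda\partial_k$ lies in $\N_0$ exactly when all the
derivatives of $x^\Lambda$ are constant, so $\N_0=\U$. Moreover
$\U=\F_{1+\delta-n}$, because a partition in $\mathcal{P}_m$ with two or more
parts has weight at least $2+\delta$.

Let $i\ge1$ and $d=i+1+\delta-n\le0$, and assume $\N_{i-1}=\F_{d-1}$.
Lemma~\ref{lem:lower} gives $\N_i\subseteq\F_d$. Conversely, let $b\in\F_d$ and
$h\in\F_{d-1}$, so that $\ex(b)\le0$ and $\ex(h)\le-1$. If both lie in $\U$,
then $[b,h]\in\Span{\U}$. Otherwise $\ex(b)\le d$ or $\ex(h)\le d-1$, whence
$\ex(b)+\ex(h)\le d-1$. In either case $[b,h]\in\Span{\F_{d-1}}$, and so
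$b\in\N_i$.
\end{proof}

\subsection{Counting partitions}
The growth theorem now follows by counting.

\begin{theorem}\label{thm:growth}
Let $m\ge2$ and $1\le i\le n-1-\delta$, and put
$\mathcal{W}_i=\N_i\setminus\N_{i-1}$. Then
\[
|\mathcal{W}_i\cap\B_k|=p_{m,\,k+i+1+\delta-n}\qquad(1\le k\le n),
\]
and $\Span{\N_i}/\Span{\N_{i-1}}$ is a free $\Z_m$-module of rank
$q_{m,i+1+\delta}$. If $m$ is prime, this module is
$\mathfrak{N}_i/\mathfrak{N}_{i-1}$.
\end{theorem}
\begin{proof}
Let $d=i+1+\delta-n$. By Theorem~\ref{thm:chain}, the elements of
$\mathcal{W}_i\cap\B_k$ correspond to the partitions of $k+d$ in
$\mathcal{P}_m$ with at least two parts. Indeed such parts are automatically
smaller than $k$, since $d\le0$. Summing over $k$ gives $q_{m,n+d}$. The last
claim is Lemma~\ref{lem:span}.
\end{proof}

\section{The case of a composite modulus}\label{sec:composite}
When $\Z_m$ has zero divisors, a multiple of a basis element $b$ may idealize a
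subring although $b$ does not. This possibility is overlooked
in~\cite[Theorem~2.5]{modular}, and it affects the conclusion: for $m>2$,
Eq.~\eqref{eq:growth} would make $\mathfrak{N}_1/\mathfrak{N}_0$ free of rank
$q_{m,2}=1$.

\begin{proposition}\label{prop:composite}
If $m$ is composite, then $\mathfrak{N}_1/\mathfrak{N}_0$ is not cyclic.
\end{proposition}
\begin{proof}
Let $f$ be a polynomial in $x_1$ alone. Then
$[f\partial_n,\partial_1]=f'\partial_n$, and $f\partial_n$ commutes with all
the other basis elements. Hence $f\partial_n\in\mathfrak{N}_0$ if and only if
$f'$ is constant, and $f\partial_n\in\mathfrak{N}_1$ if and only if $f''$ is
constant.

Let $\ell$ be a prime divisor of $m'=m/\gcd(2,m)$. As $m$ is composite,
$\ell+1<m$. For $a,c\in\Z$, the polynomial $f=ax_1^2+c(m/\ell)x_1^{\ell+1}$
satisfies
\[
f'=2ax_1+c(m/\ell)x_1^{\ell},\qquad f''=2a.
\]
So $f\partial_n$ always lies in $\mathfrak{N}_1$, and it lies in
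$\mathfrak{N}_0$ exactly when $m'\mid a$ and $\ell\mid c$. Therefore
$\mathfrak{N}_1/\mathfrak{N}_0$ contains the non-cyclic group
$\Z_{m'}\times\Z_\ell$.
\end{proof}

\section{Unrefinable partitions and the next idealizers}\label{sec:unref}
Let $m\ge2$ be arbitrary, and let $\E_d$ be the set of basis elements of excess
$d$. By Theorem~\ref{thm:chain}, the set $\N_{n-1-\delta}=\F_0$ consists of all
the basis elements of excess at most $0$. From this point on, the chain depends
on the action of $\E_0$.

\begin{definition}
A \emph{refinement} of $\Lambda\in\mathcal{P}_m$ is a partition in
$\mathcal{P}_m$ obtained by splitting one copy of a part of $\Lambda$ into two
or more parts. If there is none, $\Lambda$ is \emph{unrefinable}. The
\emph{excludants} $e_1<e_2<\cdots$ of $\Lambda$ are the positive integers $e$
such that $\lambda_e<m-1$.
\end{definition}

\begin{lemma}\label{lem:moves}
Up to non-zero scalars, the non-zero brackets of $b=x^\Lambda\partial_k\in\B$
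with the elements of $\E_0$ are the results of the following \emph{moves}:
\begin{itemize}
\item \emph{refining}, which gives $x^\Theta\partial_k$, where $\Theta$ is a
refinement of $\Lambda$;
\item \emph{filling}, which gives $x^\Gamma x^\Lambda\partial_{k+\wt(\Gamma)}$,
where $0<\wt(\Gamma)\le n-k$ and $x_kx^\Gamma x^\Lambda\ne0$.
\end{itemize}
If $\ex(b)=1$, then $b$ can be filled if and only if $k+e_1\le n$, and in that
case one may take $x^\Gamma=x_{e_1}$.
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:bracket}, an element of $\E_0$ that does not commute with $b$
has the form $x^\Gamma\partial_{\wt(\Gamma)}$, where $\wt(\Gamma)$ is a part of
$\Lambda$, or the form $x_kx^\Gamma\partial_{k+\wt(\Gamma)}$. These give the
two moves. In a filling the parts of $\Gamma$ are excludants of $\Lambda$, so
$k+e_1\le n$. Conversely, if $k+e_1\le n$, then $x_kx_{e_1}x^\Lambda$ vanishes
only when $m=2$ and $e_1=k$. For $\ex(b)=1$ this would mean
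$1+\dots+(k-1)=k+1$, which has no solution.
\end{proof}

Let $\V$ be the set of the elements of $\E_1$ that commute with $\E_0$, i.e.\
that admit no move.

\begin{theorem}\label{thm:unref}
We have $\N_{n-\delta}=\F_0\cup\V$. Hence
$\N_{n-\delta}\setminus\N_{n-1-\delta}$ consists of the
$x^\Lambda\partial_k\in\B$ such that $\Lambda$ is an unrefinable partition of
$k+1$ and $k+e_1>n$.
\end{theorem}
\begin{proof}
Eq.~\eqref{eq:add} and Lemma~\ref{lem:lower} give
$\F_0\subseteq N_\B(\F_0)\subseteq\F_1$. By Eq.~\eqref{eq:add}, an element of
excess $1$ lies in $N_\B(\F_0)$ if and only if it commutes with $\E_0$. The
second claim follows from Lemma~\ref{lem:moves}.
\end{proof}

\subsection{The $n$-th idealizer for $m=2$}
From now on $m=2$. Partitions are then sets of positive integers, and every
non-zero bracket of basis elements is a basis element. By Lemma~\ref{lem:span}
and Theorem~\ref{thm:unref}, $\Span{\F_0\cup\V}=\mathfrak{N}_{n-1}$ is a
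subring. It contains no element of excess $2$, so
\begin{equation}\label{eq:VV}
[\V,\V]=0.
\end{equation}
We deal with the elements of excess $2$ first.

\begin{lemma}\label{lem:noone}
Let $x^A\partial_k\in\B$ commute with $\E_0$, where $A\ne\emptyset$ and
$1\notin A$. Then $k=n$ and $A=\{2,\dots,t\}$ for some $t$.
\end{lemma}
\begin{proof}
If $k<n$, we could fill with the part $1$. If $3\le j\in A$ and $j-1\notin A$,
we could split $j$ into $1$ and $j-1$.
\end{proof}

\begin{lemma}\label{lem:two}
For $y=x^Y\partial_k\in\E_2$ the following are equivalent:
\begin{enumerate}[(i)]
\item $y\in\N_n$;
\item $[y,\E_0]=0$ and $[y,\E_{-1}]\subseteq\V\cup\{0\}$;
\item $k=n$, and $Y=\{1,\dots,t\}$ or $Y=\{2,\dots,t\}$ for some $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Eq.~\eqref{eq:add} shows that (i) implies (ii). To obtain (iii) from (ii),
apply Lemma~\ref{lem:noone} to $y$ if $1\notin Y$, and to
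$[y,\partial_1]\in\V$ if $1\in Y$.

Assume (iii), and let $h=x^B\partial_j\in\B$ satisfy $[y,h]\ne0$. Then $j\in Y$
and $B\subseteq\{1\}\setminus Y$. Hence $\ex(h)\le-2$ and $[y,h]\in\F_0$,
unless $h=\partial_1$ or $h=x_1\partial_2$. In these two cases $[y,h]$ is
$x_2\cdots x_t\partial_n$ or $x_1x_3\cdots x_t\partial_n$, respectively. It
cannot be filled, and it cannot be refined because only one excludant is
smaller than $t$. So it lies in $\V$, and (i) holds.
\end{proof}

We now turn to excess $1$. The following observation is the case $m=2$
of~\cite[Proposition~4.2]{modular}.

\begin{remark}\label{rem:factor}
Splitting a part $j$ of $A$ into $r\ge3$ parts can be done by two successive
refinements. Let $s$ be the sum of the two largest new parts. If $s\notin A$,
split $j$ into $s$ and the remaining $r-2$ parts, and then split $s$. If
$s\in A$, do the same in the opposite order. By induction, a refinement into
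$r$ parts is a succession of $r-1$ refinements into two parts.
\end{remark}

\begin{definition}
An element $z\in\E_1$ is \emph{admissible} if $[z,\E_0]\subseteq\V\cup\{0\}$,
i.e.\ if it does not admit two successive moves. In particular, the elements of
$\V$ are admissible.
\end{definition}

\begin{lemma}\label{lem:admissible}
An element $x^A\partial_k\in\E_1$ is admissible if and only if the following
conditions hold:
\begin{itemize}
\item[(A1)] $k+e_1+e_2>n$;
\item[(A2)] every refinement of $A$ is unrefinable;
\item[(A3)] every refinement of $A$ contains all the excludants $e$ of $A$ such
that $k+e\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:moves}, (A1) says that one cannot fill twice, and (A2) says
that one cannot refine twice. Assume (A1).

A refinement can be filled exactly when it has an excludant $e\le n-k$. Such an
$e$ is an excludant of $A$, because the part that was split is at least
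$e_1+e_2>n-k$. So (A3) says that one cannot refine and then fill.

Finally, (A3) also prevents one from filling and then refining. By (A1), a
filling adds a single excludant $e\le n-k<e_1+e_2$. The part $e$ is too small
to be split, and splitting another part would give a refinement of $A$ that
does not contain $e$.
\end{proof}

\begin{remark}\label{rem:onestep}
The admissible elements outside $\V$ are precisely those that satisfy the
\emph{$1$-step excludant condition} of~\cite[Definition~4.6]{modular}. For
unrefinable $A$ they are given by $k+e_1\le n<k+e_1+e_2$, which is case~(d)
there. For refinable $A$, Remark~\ref{rem:factor} shows that (A2) holds if and
only if the longest succession of refinements into two parts has length one,
i.e.\ $A$ is \emph{$1$-step refinable}. Every refinement then has exactly two
new parts, so (A3) allows at most two excludants $e\le n-k$. Having none, one
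or two of them gives cases (a), (b) and (c), respectively.
\end{remark}

The next result replaces the case analysis of~\cite{modular}.

\begin{proposition}\label{prop:exceptions}
An admissible element $z$ fails to commute with $\V$ if and only if $n=8$ and
$z$ is one of
\begin{equation}\label{eq:five}
x_2x_7\partial_8,\quad x_3x_6\partial_8,\quad x_4x_5\partial_8,\quad
x_3x_4\partial_6,\quad x_2x_4\partial_5.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $y=[z,w]\ne0$ for some $w\in\V$. For $h\in\B$, the Jacobi identity
reads
\[
[y,h]=[[z,h],w]+[z,[w,h]].
\]
If $h\in\E_0$, the first summand vanishes by Eq.~\eqref{eq:VV}, and the second
because $[w,h]=0$. If $h\in\E_{-1}$, then $[z,h]$ and $[w,h]$ lie in
$\E_0\cup\{0\}$, so the first summand vanishes and the second lies in
$\V\cup\{0\}$. Lemma~\ref{lem:two} now gives $y=x^Y\partial_n$, where $Y$ is
$\{1,\dots,t\}$ or $\{2,\dots,t\}$ and $\wt(Y)=n+2$.

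By Eq.~\eqref{eq:bracket}, there are $j<n$ and a disjoint decomposition
$Y=B\cup C$ such that
\[
\{z,w\}=\{x^B\partial_j,\ x^Cx_j\partial_n\},\qquad
\wt(B)=j+1,\qquad \wt(C)=n+1-j\ge2.
\]
The parts of $B$ are smaller than $j$, so $|B|\ge2$. As $j\notin Y$ and $Y$ is
an interval, we also have $j>t$. If $1\notin Y$, then Lemma~\ref{lem:noone}
applied to $w$ would give $C\cup\{j\}=\{2,\dots,j\}\supseteq B$, which is
absurd. Hence $Y=\{1,\dots,t\}$ and $t=|B|+|C|$. Moreover $|C|\le2$: otherwise
two elements of $C$ would be excludants of $B$ with sum at most $n-j$, against
(A1) for $x^B\partial_j$.

\smallskip
\textsc{Case 1:} $1\in B$. We can refine $C\cup\{j\}$ by splitting $j$ into the
parts of $B\setminus\{1\}$. So $z=x^Cx_j\partial_n$ and $w=x^B\partial_j$. By
(A2) and Remark~\ref{rem:factor} we have $|B|=3$. Since $w$ cannot be filled,
$\min C\ge n+1-j=\wt(C)$, and so $|C|=1$.

\smallskip
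\textsc{Case 2:} $1\in C$, i.e.\ $C=\{1,c\}$ with $c\ge 2$. Now
$x^B\partial_j$ can be filled with the part $1$. So $z=x^B\partial_j$, and
$\{1,c,j\}$ is unrefinable. If $j\ge7$, one of the disjoint pairs $\{2,j-2\}$
and $\{3,j-3\}$ would avoid $c$ and give a refinement. Thus
$\wt(B)=j+1\le7<2+3+4$, and so $|B|=2$.

\smallskip
In both cases $t=4$, whence $n=8$. Since $j=9-\wt(C)>4$, the possibilities are
those of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c||c|c|l}
C & z & w & \text{results of the moves on } z\\ \hline\hline
\{2\} & x_2x_7\partial_8 & x_1x_3x_4\partial_7 &
 x_1x_2x_6\partial_8,\ x_2x_3x_4\partial_8\\
\{3\} & x_3x_6\partial_8 & x_1x_2x_4\partial_6 &
 x_1x_2x_6\partial_8,\ x_1x_3x_5\partial_8,\ x_2x_3x_4\partial_8\\
\{4\} & x_4x_5\partial_8 & x_1x_2x_3\partial_5 &
 x_1x_3x_5\partial_8,\ x_2x_3x_4\partial_8\\
\{1,2\} & x_3x_4\partial_6 & x_1x_2x_6\partial_8 &
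 x_1x_2x_4\partial_6,\ x_1x_3x_4\partial_7,\ x_2x_3x_4\partial_8\\
\{1,3\} & x_2x_4\partial_5 & x_1x_3x_5\partial_8 &
 x_1x_2x_3\partial_5,\ x_1x_2x_4\partial_6,\ x_2x_3x_4\partial_8
\end{array}
\]
Conversely, let $n=8$. Each entry $x^A\partial_k$ of the last two columns
satisfies $k+e_1>8$ and $e_1+e_2>\max A$, so it lies in $\V$. Hence in every
row $z$ is admissible, $w\in\V$, and $[z,w]=x_1x_2x_3x_4\partial_8\neq0$.
\end{proof}

\begin{theorem}\label{thm:nth}
Let $m=2$. An element $x^A\partial_k\in\B$ lies in
$\mathfrak{N}_n\setminus\mathfrak{N}_{n-1}$ exactly in the following cases:
\begin{enumerate}
\item $\wt(A)=k+1$, conditions \textup{(A1)--(A3)} hold, and $A$ is refinable
or $k+e_1\le n$; when $n=8$, the five elements of Eq.~\eqref{eq:five} are
excluded;
\item $k=n$, $\wt(A)=n+2$, and $A$ is $\{1,\dots,t\}$ or $\{2,\dots,t\}$ for
some $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
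By Lemma~\ref{lem:span} we have to determine $\N_n\setminus\N_{n-1}$. Since
$\N_{n-1}=\F_0\cup\V\subseteq\F_1$, Lemma~\ref{lem:lower} shows that the
elements of this difference have excess $1$ or $2$. Excess $2$ is settled by
Lemma~\ref{lem:two}. By Eq.~\eqref{eq:add}, an element of excess $1$ lies in
$\N_n$ if and only if it is admissible and commutes with $\V$, and it lies in
$\N_{n-1}$ if and only if it belongs to $\V$. Now apply
Lemma~\ref{lem:admissible}, Proposition~\ref{prop:exceptions} and
Theorem~\ref{thm:unref}.
\end{proof}

\section{Conclusions and open problems}
The excess explains both the regular part of the chain and the point where it
ends. As long as all the elements of a term have negative excess, the next term
gains a whole degree. Once $\E_0$ has entered the chain, new elements are
constrained by their brackets with $\E_0$, and this is where unrefinability and
the conditions on excludants come from. The correspondence with rigid
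commutators~\cite[Theorem~3.4]{modular}, which we have neither used nor
reproved, carries Theorem~\ref{thm:nth} over to the $n$-th normalizer in
$\Sym(2^n)$.

Two questions are left open here. The first is the structure of the factors
$\mathfrak{N}_i/\mathfrak{N}_{i-1}$ for composite $m$, in view of
Proposition~\ref{prop:composite}. The second is whether the use of the Jacobi
identity in Proposition~\ref{prop:exceptions} can be iterated to describe
$\N_{n+1}$ and the later terms.

\begin{thebibliography}{ACGS21b}

\bibitem[ACG23a]{modular}
R.~Aragona, R.~Civino, and N.~Gavioli, \emph{A modular idealizer chain and
unrefinability of partitions with repeated parts}, arXiv:2301.06347 (2023).
Published in Israel J. Math., doi:10.1007/s11856-023-2559-8.

\bibitem[ACG23b]{integral}
R.~Aragona, R.~Civino, and N.~Gavioli, \emph{A definitely periodic chain in the
integral Lie ring of partitions}, arXiv:2303.05129 (2023).

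\bibitem[ACGS21a]{rigid}
R.~Aragona, R.~Civino, N.~Gavioli, and C.~M. Scoppola, \emph{Rigid commutators
and a normalizer chain}, Monatsh. Math. \textbf{196} (2021), no.~3, 431--455.

\bibitem[ACGS21b]{unref}
R.~Aragona, R.~Civino, N.~Gavioli, and C.~M. Scoppola, \emph{Unrefinable
partitions into distinct parts in a normalizer chain}, arXiv:2107.04666 (2021).

\bibitem[AGN26]{sylow}
R.~Aragona, N.~Gavioli, and G.~Nozzi, \emph{Normality conditions in the Sylow
$p$-subgroup of $\Sym(p^n)$ and its associated Lie algebra}, J. Algebra
\textbf{689} (2026), 747--763.

\bibitem[Cam26]{campioni}
L.~Campioni, \emph{Unrefinable partitions into distinct parts and numerical
semigroups}, arXiv:2601.10227 (2026).

\end{thebibliography}
\end{document}
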